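\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\hfill\mbox{\rule{1.2mm}{3mm}}\medskip}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{df}{Definition}[section]

\begin{document}

\title{A short proof of the characterization of semisimple local systems
by tame pure imaginary pluri-harmonic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Refining work of Jost and Zuo, Mochizuki proved that the semisimple local
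systems on a smooth quasi projective variety are exactly those which carry a
tame pure imaginary pluri-harmonic metric, and that on a simple local system
this metric is unique up to scale. We give a short proof. It treats all
dimensions at once, and it applies to the complement of a normal crossing
divisor in any compact K\"ahler manifold. The infinite part of the energy is
removed by completing a square. A single cut-off estimate then gives
pluri-harmonicity, semisimplicity and uniqueness.
\end{abstract}

\section{Introduction}

\subsection{Main result}

\subsubsection{Main theorem}

Throughout the paper, $X$ is a compact connected K\"ahler manifold of
dimension $n\geq 1$, $D\subset X$ is a normal crossing divisor, and
$(E,\nabla)$ is a flat complex vector bundle of rank $r$ on $X-D$.
Nothing is assumed about the monodromy around $D$.

\begin{thm}\label{thm;main}\mbox{}
\begin{itemize}
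\item $(E,\nabla)$ carries a tame pure imaginary pluri-harmonic metric
if and only if it is semisimple.
\item Two such metrics $h_1,h_2$ are related by
$h_2=h_1(s\,\cdot,\cdot)$ for a flat automorphism $s$.
If $(E,\nabla)$ is simple, then $s$ is a positive constant.
\end{itemize}
\end{thm}

For projective $X$ this is the main theorem of Mochizuki's paper \cite{M1};
see also \cite{M2}. Informally, a pluri-harmonic metric is tame when the
eigenvalues of its Higgs field have at most logarithmic poles along $D$,
and pure imaginary when their residues lie in $\ii\,\mathbb R$.
The definition, which is that of \cite[\S3.1]{M1}, is recalled in
Subsection \ref{subsection;def}.

\subsubsection{Some remarks}

The case $D=\emptyset$ is due to Corlette \cite{C1}, and the case $n=1$ is
contained in the work of Simpson \cite{Si}. In general, every metric has
infinite energy as soon as a local monodromy has an eigenvalue off the unit
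circle. Jost and Zuo \cite{JZ} proposed to deal with this as Lohkamp
\cite{Lo} had done, by solving Dirichlet problems on an exhaustion with the
boundary values of a model metric. They state their results for K\"ahler $X$;
see also \cite{JLZ}.

The complete proof in \cite{M1} builds the model on a surface from families of
harmonic metrics on punctured discs. It matches upper and lower bounds of the
energy region by region, applies two Bochner formulas in succession, and reaches
higher dimension by gluing along hyperplane sections. The converse and the
uniqueness rely on the theory of tame harmonic bundles on curves. Daskalopoulos
and Mese \cite{DM} follow the same plan for more general targets. The theorem can
also be read off from the Kobayashi--Hitchin correspondence for filtered flat
bundles \cite{M3}, as in the survey \cite{Ba}.

Our proof is organized around one condition. Let $\psi_h$ be the self adjoint
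part of $\nabla$ for a metric $h$, so that $\int|\psi_h|^2$ is the energy. Let
$y_i$ be a function which behaves like $-\log|z_i|$ near the component
$D_i=\{z_i=0\}$. We call $h$ {\em admissible} if, for a K\"ahler metric of
Poincar\'e type,
\[
 \psi_h=\sum_i B_i\,d^cy_i+\xi,
 \qquad B_i\ \mbox{bounded},\quad \xi\in L^2 .
\]
Thus the energy may diverge only in the angular directions.
Three observations make the proof short.
\begin{enumerate}
\item An admissible model metric is given by one global formula,
(\ref{eq;model}), which needs no separate treatment of the crossings.
\item The forms $d^cy_i$ are coclosed. Hence, for given boundary values, the
energy equals a constant plus the square of the $L^2$-norm of a remainder $\xi$,
up to a bounded error (Proposition \ref{prop;square}). Limits of minimizers are
therefore admissible.
\item The error terms of the integrations by parts contain the cut-off function
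$\chi$ only through $d\chi\wedge\psi_h^c$. This tends to $0$ in $L^2$ if $\chi$ is
a slowly varying function of the {\em sum} $\sum y_i$ (Lemma \ref{lem;cutoff}).
The product cut-off of \cite{M1} does not have this property at a crossing.
\end{enumerate}
As a result, we need no Dirichlet problem on punctured discs, no preliminary
integrability of $\delbar\theta$, no induction on the dimension, and no theory of
parabolic bundles. The only inputs from the theory of harmonic maps are the
classical facts in Subsection \ref{subsection;classical}, which concern compact
domains.

We have not found the three observations in the literature on this problem.
The remaining ideas are borrowed. The exhaustion scheme is that of
\cite{Lo,JZ,M1}. Lemma \ref{lem;bochner} is the second Bochner formula of
\cite{M1}, a variant of the formula of Siu, Sampson and Corlette, and absorbing its
error term is the usual Caccioppoli argument. Subsection \ref{subsection;estimate}
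reproves a part of Simpson's main estimate \cite{Si} by his method of Ahlfors
lemmas. The identity behind Proposition \ref{prop;split} and the use of simplicity
for compactness are familiar from the compact case \cite{C1}. Lemma
\ref{lem;background} uses a $C^\infty$ version of Deligne's extension \cite{De}, and
(\ref{eq;model}) is Rota's device \cite{Ro} for making an operator a contraction.
The functions $b_i$ in the proof of Proposition \ref{prop;square} are differences of
Busemann functions, which serve in \cite{M1} to bound the energy of a loop from below.

\subsection{The outline of the paper}

Section \ref{section;pre} contains the local formulas and the cut-off functions.
In Section \ref{section;tame} we show that the tame pure imaginary pluri-harmonic
metrics are exactly the admissible harmonic ones, and we deduce semisimplicity and
uniqueness. In Section \ref{section;energy} we construct the model metric and complete
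the square. In Section \ref{section;existence} we pass to the limit and finish the proof
of Theorem \ref{thm;main}. Section \ref{section;application} records the application
to pull backs.

\section{Preliminary}\label{section;pre}

\subsection{Notation}

A {\em chart} is an open set $V=\{|z_1|<1,\ldots,|z_n|<1\}\subset X$ whose
coordinates extend to a larger polydisc, in which $D=\{z_1\cdots z_k=0\}$ for some
$0\leq k\leq n$. We put $V^\circ:=\{\max|z_a|<1/3\}$. Finitely many sets $V^\circ$ cover
$X$. The letter $C$ denotes positive constants, and $\asymp$ means comparability up to
such constants.

For a one form $\alpha$, possibly with values in $\End(E)$, we put
$\alpha^c:=\ii(\alpha^{0,1}-\alpha^{1,0})$, and $d^cu:=(du)^c$. Thus
$(\alpha^c)^c=-\alpha$ and $d^c\log|z|=d\arg z$. For a K\"ahler form $\omega$ we put
$\omega_p:=\omega^p/p!$ and $\dvol:=\omega_n$. Real one forms satisfy
\begin{equation}\label{eq;star}
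 \langle\alpha,\beta\rangle\dvol=\alpha\wedge\beta^c\wedge\omega_{n-1}.
\end{equation}
Functions are integrated against $\dvol$. Metrics on $E$ are smooth and hermitian.
Endomorphisms are measured by $|f|^2=\tr(ff^\dagger)$, and a tensor attached to a metric
$h$ is measured with $h$.

\subsection{Harmonic metrics}

\subsubsection{The induced one form}

A metric $h$ splits $\nabla=\nabla_h+\psi_h$ into a unitary connection and a self
adjoint one form $\psi=\psi_h$. Equivalently,
\begin{equation}\label{eq;psi}
 (\nabla h)(v,w)=-2h(\psi v,w).
\end{equation}
We write $\psi=\theta+\theta^\dagger$ with $\theta$ of type $(1,0)$, and $\delbar$ for
the $(0,1)$-part of $\nabla_h$. Powers of forms are wedge powers. The flatness of
$\nabla$ means
\begin{equation}\label{eq;flat}
 \nabla_h\psi=0,\qquad \nabla_h^2=-\psi^2 .
\end{equation}
Hence $G:=\nabla_h\psi^c=-2\ii\,\delbar\theta$ is a self adjoint form of type $(1,1)$.

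The metric $h$ is {\em harmonic} for a K\"ahler form $\omega$ if
$G\wedge\omega_{n-1}=0$. By (\ref{eq;star}), this is the Euler--Lagrange equation
$\nabla_h^*\psi=0$ of the energy $\int|\psi_h|^2$. It says that $h$, written in flat
frames, is a harmonic map to the non-positively curved space $GL(r)/U(r)$.

The metric is {\em pluri-harmonic} if $G=0$ and $\theta^2=0$. Then $\delbar^2=0$ by
(\ref{eq;flat}), and $(E,\delbar,\theta)$ is a Higgs bundle. This condition is preserved
by holomorphic pull back, and it implies harmonicity.

\begin{lem}\label{lem;sub}
Let $F\subset E$ be a flat subbundle, $\Pi$ the orthogonal projection onto $F$, and $H$
the Gram matrix of a local flat frame of $F$. Put
$\psi^F:=(1-\Pi)\psi\Pi+\Pi\psi(1-\Pi)$. Then
\[
 \tr(\Pi\psi)=-\tfrac12\,d\log\det H,\qquad \nabla_h\Pi=-\psi^F .
\]
\end{lem}
\pf
The first formula is the trace of (\ref{eq;psi}) over $F$. The flatness of $F$ means
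$(1-\Pi)(\nabla\Pi)\Pi=0$, that is, $(1-\Pi)(\nabla_h\Pi)\Pi=-(1-\Pi)\psi\Pi$. This gives
the second formula, because $\nabla_h\Pi$ is self adjoint and has no diagonal blocks.
\qed

\subsubsection{The Bochner type formula}

\begin{lem}\label{lem;bochner}
If $h$ is harmonic and $n\geq2$, then
\[
 d\bigl(\tr(\psi^c\wedge G)\wedge\omega_{n-2}\bigr)
 =-\bigl(|G|^2+8|\theta^2|^2\bigr)\dvol .
\]
\end{lem}
\pf
By (\ref{eq;flat}) we have $\nabla_hG=-[\psi^2,\psi^c]$, and so
$d\tr(\psi^c\wedge G)=\tr G^2-2\tr\bigl((\psi^c)^2\wedge\psi^2\bigr)$.
Put $Q_1:=\theta\wedge\theta^\dagger+\theta^\dagger\wedge\theta$ and
$Q_2:=\theta^2+\theta^{\dagger2}$. Then $\psi^2=Q_1+Q_2$ and $(\psi^c)^2=Q_1-Q_2$.
The graded cyclicity of the trace gives
$\tr Q_2^2=-\tr Q_1^2=2\tr(\theta^2\wedge\theta^{\dagger2})$.
Since $\theta^{\dagger2}=-(\theta^2)^\dagger$, we get
\[
 d\tr(\psi^c\wedge G)=\tr G^2-8\tr\bigl(\theta^2\wedge(\theta^2)^\dagger\bigr).
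\]
It remains to apply the pointwise Hodge--Riemann relations: the form
$\alpha\wedge\bar\alpha\wedge\omega_{n-2}$ equals $-|\alpha|^2\dvol$ if $\alpha$ is
primitive of type $(1,1)$, and $|\alpha|^2\dvol$ if $\alpha$ is of type $(2,0)$.
\qed

\subsection{The classical facts which we use}\label{subsection;classical}

The following hold for a flat bundle on a Riemannian manifold.
\begin{description}
\item[(A)] (Hamilton \cite{Ha}; see \cite[\S2]{C2} for twisted maps.)
Let $\Omega$ be a compact domain with smooth boundary, each component of which has
non-empty boundary. For any metric $h_0$ over $\Omega$ there is a harmonic metric over
$\Omega$, smooth up to the boundary, which equals $h_0$ on $\del\Omega$ and whose energy is
at most that of $h_0$.
\item[(B)] (Interior estimates, \cite{ES,Sc}.)
Let $h_\nu$ be harmonic metrics on the members of an exhaustion, whose energies on each
compact set are bounded as $\nu\to\infty$. Then the functions $|\psi_{h_\nu}|$ are uniformly
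bounded on each compact set. If moreover the $h_\nu$ are uniformly comparable to a fixed metric
on each compact set, then a subsequence converges in $C^\infty_{\rm loc}$ to a harmonic metric.
\item[(C)] (Corlette \cite{C1}.)
A simple flat bundle on a closed manifold has a harmonic metric.
\end{description}
The fact (C) is used only when $D=\emptyset$.

\subsection{The K\"ahler metric and the cut-off functions}\label{subsection;kahler}

From here until Subsection \ref{subsection;end}, except in Subsection
\ref{subsection;def}, we assume that the irreducible components $D_1,\ldots,D_l$ of $D$ are
smooth. In a chart we number them so that $D_i=\{z_i=0\}$ for $i\leq k$.

Let $U_i$ be an open neighbourhood of $D_i$. It is arbitrary for now, and will be specified in
Section \ref{section;energy}. Take a smooth function $0\leq\eta_i\leq1$ which equals $1$ near
$D_i$ and has compact support $K_i\subset U_i$. Take a metric on $\mathcal O(D_i)$ for which the
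canonical section $s_i$ has norm less than $1$. We put
\[
 y_i:=1-\eta_i\log|s_i|\ \geq 1 .
\]
Then $y_i=1$ outside $K_i$, the function $y_i+\log|z_i|$ is smooth across $D_i$, and $dd^cy_i$
extends smoothly to $X$. For a K\"ahler form $\omega_X$ on $X$ we put, as in \cite{CG},
\[
 \omega:=\omega_X-\sum_i dd^c\log y_i=\omega'+\sum_i\gamma_i,\qquad
 \omega':=\omega_X-\sum_i\frac{dd^cy_i}{y_i},\qquad
 \gamma_i:=\frac{dy_i\wedge d^cy_i}{y_i^2}.
\]
After multiplying $\omega_X$ by a large constant, we have $\omega_X/2\leq\omega'\leq2\omega_X$.
Then $\omega$ is a K\"ahler form on $X-D$, and all norms and integrals refer to it. In a chart,
with $u_i:=1-\log|z_i|\asymp y_i$, we have
\begin{equation}\label{eq;poincare}
 \omega\asymp\sum_{i\leq k}\frac{\ii\,dz_i\wedge d\bar z_i}{|z_i|^2u_i^2}
 +\sum_{j>k}\ii\,dz_j\wedge d\bar z_j .
\end{equation}
The $i$-th factor has the area element $u_i^{-2}du_i\,d\arg z_i$, up to a constant. So the volume
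is finite, but $y_i$ is not $L^2$ near any point of $D_i$. Also $|dy_i|\leq Cy_i$, and smooth
forms on $X$ are bounded.

\begin{lem}\label{lem;scalar}
Put $Y:=3+\sum_iy_i$ and $\tau:=\log\log Y$.
\begin{enumerate}
\item[\rm(a)] For $i\neq j$, the function $\langle d^cy_i,d^cy_j\rangle$ is integrable.
\item[\rm(b)] The form $d\tau$ is bounded, and $d\tau\wedge dy_i$ is $L^2$ for every $i$.
\end{enumerate}
\end{lem}
\pf
We work in a chart.

(a) By (\ref{eq;star}), we must integrate $dy_i\wedge d^cy_j\wedge(\omega'+\sum\gamma_m)^{n-1}$.
Expand the power. A term vanishes if it contains $\gamma_i$ or $\gamma_j$, or some $\gamma_m$
twice. In the other terms, the density with respect to Lebesgue measure is at most a constant
times the product over $m\leq k$ of the factors $|z_m|^{-1}$ for $m\in\{i,j\}$ and
$|z_m|^{-2}u_m^{-2}$ for $m\notin\{i,j\}$. Each factor is integrable on the disc.

(b) We have $d\tau=(Y\log Y)^{-1}\sum_jdy_j$. This is bounded, and
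\[
 |d\tau\wedge dy_i|\leq C\sum_{j\neq i}\frac{y_iy_j}{Y\log Y}.
\]
If $i>k$ or $j>k$, the $j$-th term is bounded. Otherwise, by (\ref{eq;poincare}), the integral of
its square is at most
\[
 C\int_1^\infty\!\!\int_1^\infty\frac{du_i\,du_j}{(u_i+u_j)^2\log^2(u_i+u_j)}
 \leq C\int_2^\infty\frac{du}{u\log^2u}<\infty .
\]
\qed

Fix a smooth function $0\leq\kappa\leq1$ on $\mathbb R$ with $\kappa(t)=1$ for $t\leq1$ and
$\kappa(t)=0$ for $t\geq2$. The functions $\chi_\nu:=\kappa(\tau/\nu)$ have compact support in
$X-D$, and they tend to $1$ pointwise as $\nu\to\infty$.

\begin{df}
A metric $h$ on $E$ is admissible if $\psi_h=\sum_iB_i\,d^cy_i+\xi$, where the $B_i$ are bounded
measurable self adjoint endomorphisms and $\xi$ is $L^2$.
\end{df}

\begin{lem}\label{lem;cutoff}
If $h$ is admissible, then $\|d\chi_\nu\wedge\psi^c\|_{L^2}\to0$.
\end{lem}
\pf
Since $\psi^c=-\sum B_i\,dy_i+\xi^c$, the form $d\tau\wedge\psi^c$ is $L^2$ by Lemma
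\ref{lem;scalar}\,(b). Moreover $|d\chi_\nu\wedge\psi^c|\leq C\nu^{-1}|d\tau\wedge\psi^c|$.
\qed

\section{Tame pure imaginary harmonic bundles}\label{section;tame}

\subsection{Definition}\label{subsection;def}

In this subsection $D$ is any normal crossing divisor. Given a pluri-harmonic metric $h$ and a
chart $V$, we write
\[
 \theta=\sum_{i\leq k}f_i\,\frac{dz_i}{z_i}+\sum_{j>k}f_j\,dz_j .
\]
The $f_a$ are commuting holomorphic endomorphisms of $(E,\delbar)$ over $V-D$.

\begin{df}
The metric $h$ is tame if, in every chart, the coefficients of all the polynomials $\det(t-f_a)$
extend holomorphically to $V$. It is moreover pure imaginary if, for $i\leq k$, the roots of
$\det(t-f_i)$ over $\{z_i=0\}$ lie in $\ii\,\mathbb R$.
\end{df}

By Riemann's extension theorem, the two conditions together amount to the following. The
eigenvalues of all $f_a$ are locally bounded near $D$, and for $i\leq k$ the real parts of the
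eigenvalues of $f_i$ tend to $0$ at each point of $\{z_i=0\}$.

\begin{lem}\label{lem;pullback}
Let $\varphi:X'\to X$ be a holomorphic map of complex manifolds, and $D'\supset\varphi^{-1}(D)$ a
normal crossing divisor. If $h$ is tame and pure imaginary, so is $\varphi^*h$ on $X'-D'$.
\end{lem}
\pf
In local coordinates, $z_i\circ\varphi$ is a unit times $\prod_{b\leq k'}(z'_b)^{m_{ib}}$ for
$i\leq k$. So the coefficients of $\varphi^*\theta$ are $f'_b=\sum_ac_{ab}\,\varphi^*f_a$ with
holomorphic functions $c_{ab}$. As the $f_a$ commute, each eigenvalue of $f'_b$ has the form
$\sum_ac_{ab}\lambda_a$, where $\lambda_a$ is an eigenvalue of $\varphi^*f_a$. It is therefore
locally bounded. Let $b\leq k'$. On $\{z'_b=0\}$, the function $c_{ab}$ equals the integer $m_{ab}$
for $a\leq k$, and it vanishes for $a>k$. If $m_{ab}\neq0$, then $\varphi$ maps $\{z'_b=0\}$ into
$\{z_a=0\}$. Hence $\re\sum_ac_{ab}\lambda_a$ tends to $0$ at each point of $\{z'_b=0\}$.
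\qed

The proof is local. Applied to the identity map, it shows that the conditions do not depend on the
coordinates. By Hartogs' theorem and the continuity of roots, it is enough to check them near the
smooth points of $D$.

\subsection{The estimate of the Higgs field}\label{subsection;estimate}

For an endomorphism $f$ with eigenvalues $\lambda_1,\ldots,\lambda_r$, we put
$\sigma(f):=\sum|\lambda_a|^2$. Take an orthonormal basis in which $f$ is upper triangular. Then
$|f|^2-\sigma(f)=\sum_{a<b}|f_{ab}|^2$, and so
\begin{equation}\label{eq;schur}
 |f+f^\dagger|^2=4\sum(\re\lambda_a)^2+2\bigl(|f|^2-\sigma(f)\bigr).
\end{equation}
For $L={\rm diag}(1,\ldots,r)$ we have $\tr(L[f^\dagger,f])=\sum_{a<b}(b-a)|f_{ab}|^2$.
This gives a form of Henrici's inequality \cite{He}:
\begin{equation}\label{eq;henrici}
 0\leq|f|^2-\sigma(f)\leq r^{3/2}\,\bigl|[f,f^\dagger]\bigr| .
\end{equation}

\begin{lem}\label{lem;ahlfors}
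Let $h$ be a pluri-harmonic metric of rank $r$ on a disc $\{|w|<\rho\}$, with $\theta=f\,dw$. If
$\sigma(f)\leq m$ on the disc, then $|f(0)|^2\leq m+6r^3\rho^{-2}$.
\end{lem}
\pf
The section $f$ is holomorphic, and $\nabla_h^2=-[f,f^\dagger]\,dw\wedge d\bar w$. Hence
\[
 \del_w\del_{\bar w}|f|^2\geq\tr\bigl([[f,f^\dagger],f]\,f^\dagger\bigr)
 =\bigl|[f,f^\dagger]\bigr|^2 .
\]
By (\ref{eq;henrici}), $v:=|f|^2-m$ satisfies $\del_w\del_{\bar w}v\geq r^{-3}v^2$ wherever $v>0$.
The function $\beta:=6r^3\rho^2(\rho^2-|w|^2)^{-2}$ satisfies
$\del_w\del_{\bar w}\beta\leq r^{-3}\beta^2$, and it tends to $\infty$ at the boundary. Shrinking
$\rho$ slightly, we may assume that $v$ is bounded. If $v-\beta$ were positive somewhere, then at its
maximum we would have $0\geq\del_w\del_{\bar w}(v-\beta)\geq r^{-3}(v^2-\beta^2)>0$. So
$v(0)\leq\beta(0)$.
\qed

\begin{lem}\label{lem;estimate}
If $h$ is tame and pure imaginary, then on $V^\circ-D$ we have $|f_a|\leq C$ for all $a$, and
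$|f_i+f_i^\dagger|\leq C/y_i$ for $i\leq k$.
\end{lem}
\pf
Let $x\in V^\circ-D$. For $j>k$, apply Lemma \ref{lem;ahlfors} to the disc of radius $1/2$ around $x$
in the $z_j$-direction.

For $i\leq k$, put $u:=-\log|z_i(x)|>1$. Consider the disc $|w|<u/2$, mapped to $V-D$ by
$z_i=z_i(x)e^w$ with the other coordinates fixed. On it, $\theta$ becomes $f_i\,dw$, and
$|z_i|\leq e^{-u/2}$. The unordered roots of a monic polynomial of degree $r$ are locally H\"older
continuous of exponent $1/r$ in the coefficients \cite[Chapter VIII]{Bh}. So throughout the disc, the
eigenvalues of $f_i$ are within $Ce^{-u/(2r)}$ of one pure imaginary $r$-tuple, namely the roots at
$z_i=0$. Here $C$ and a bound for this tuple are independent of $x$. Lemma \ref{lem;ahlfors} now gives
\[
 |f_i(x)|^2-\sigma(f_i(x))\leq Ce^{-u/(2r)}+24r^3u^{-2}\leq Cu^{-2}.
\]
Both claims follow from this and (\ref{eq;schur}).
\qed

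\subsection{A characterization of tame pure imaginary harmonic bundles}

\begin{prop}\label{prop;char}
A metric $h$ is pluri-harmonic, tame and pure imaginary if and only if it is harmonic for $\omega$ and
admissible.
\end{prop}
\pf
Let $h$ be pluri-harmonic, tame and pure imaginary. On $V^\circ-D$ we have
\[
 \psi=\sum_{i\leq k}\ii(f_i-f_i^\dagger)\,d\arg z_i
 +\sum_{i\leq k}(f_i+f_i^\dagger)\,d\log|z_i|
 +\sum_{j>k}\bigl(f_j\,dz_j+f_j^\dagger\,d\bar z_j\bigr).
\]
By Lemma \ref{lem;estimate}, the last two sums and the coefficients of the first are bounded. Also
$d\arg z_i+d^cy_i$ is smooth. A partition of unity on $X$ shows that $h$ is admissible.

Conversely, let $h$ be harmonic and admissible.

{\em Pluri-harmonicity.} There is nothing to prove if $n=1$. For $n\geq2$, multiply the formula of Lemma
\ref{lem;bochner} by $\chi_\nu^2$ and integrate by parts:
\[
 I_\nu:=\int\chi_\nu^2\bigl(|G|^2+8|\theta^2|^2\bigr)
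 =2\int\tr\bigl(d\chi_\nu\wedge\psi^c\wedge\chi_\nu G\bigr)\wedge\omega_{n-2}
 \leq C\,\|d\chi_\nu\wedge\psi^c\|_{L^2}\,I_\nu^{1/2}.
\]
Each $I_\nu$ is finite, so $I_\nu\to0$ by Lemma \ref{lem;cutoff}. Hence $G=0$ and $\theta^2=0$.

{\em Tameness.} In a chart, evaluate $\psi=\sum B_i\,d^cy_i+\xi$ on the vector fields
$z_i\del/\del z_i$ $(i\leq k)$ and $\del/\del z_j$ $(j>k)$. Their lengths are $O(1/y_i)$ and $O(1)$
respectively, so
\[
 y_i\Bigl|f_i-\frac{\ii}{2}B_i\Bigr|\leq C(1+|\xi|),\qquad |f_j|\leq C(1+|\xi|).
\]
Since $B_i$ is self adjoint, it follows that on $V-D$
\begin{equation}\label{eq;L2}
 f_a\in L^2\quad(1\leq a\leq n),\qquad y_i\,(f_i+f_i^\dagger)\in L^2\quad(i\leq k).
\end{equation}
Let $c$ be the coefficient of $t^{r-q}$ in $\det(t-f_a)$, where $q\geq1$. Then $|c|^{2/q}$ is
plurisubharmonic on $V-D$, and it is at most $C|f_a|^2$. For $x\in V^\circ-D$, consider the polydisc with
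centre $x$ and radii $|z_i(x)|/2$ $(i\leq k)$ and $1/2$ $(j>k)$. By (\ref{eq;poincare}), its normalized
Lebesgue measure is comparable to $\prod_{i\leq k}y_i(x)^2\cdot\dvol$. The mean value inequality and
(\ref{eq;L2}) give
\[
 |c(x)|^{2/q}\leq C\prod_{i\leq k}y_i(x)^2 .
\]
So $z_1\cdots z_k\,c$ extends holomorphically to $V^\circ$ and vanishes on $D$. Hence $c$ extends
holomorphically.

{\em Pure imaginary property.} Suppose that $\det(t-f_i)$ has a root with non-zero real part at a point of
$D_i$. By (\ref{eq;schur}), $|f_i+f_i^\dagger|$ is bounded below by a positive constant near this point. Then
$y_i$ is $L^2$ near it by (\ref{eq;L2}), which is false.
\qed

\subsection{Semisimplicity and uniqueness}

\begin{prop}\label{prop;split}
Let $h$ be an admissible harmonic metric. Then the orthogonal complement of every flat subbundle
$F\subset E$ is flat. In particular, $(E,\nabla)$ is semisimple.
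\end{prop}
\pf
Lemma \ref{lem;sub}, harmonicity and (\ref{eq;star}) give
\[
 d\bigl(\tr(\Pi\psi^c)\wedge\omega_{n-1}\bigr)
 =-\tr(\psi^F\wedge\psi^c)\wedge\omega_{n-1}=-|\psi^F|^2\dvol .
\]
Hence $\int\chi_\nu|\psi^F|^2\leq C\int|d\chi_\nu\wedge\psi^c|$. The right hand side tends to $0$, by Lemma
\ref{lem;cutoff} and the finiteness of the volume. So $\psi^F=0$. This means that $[\psi,\Pi]=0$ and
$\nabla_h\Pi=0$, and therefore $\nabla\Pi=0$.
\qed

\begin{cor}\label{cor;unique}
If $h_1$ and $h_2=h_1(s\,\cdot,\cdot)$ are admissible harmonic metrics, then $s$ is flat. If $(E,\nabla)$ is
simple, then $s$ is a positive constant.
\end{cor}
\pf
The metric $h_1\oplus h_2$ on $E\oplus E$ is admissible and harmonic, and the diagonal is a flat subbundle.
Its orthogonal complement $\{(-sv,v)\}$ is flat by Proposition \ref{prop;split}. So $s$ is flat. The second
claim follows from Schur's lemma.
\qed

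\section{Control of the energy}\label{section;energy}

In this section $(E,\nabla)$ is an arbitrary flat bundle on $X-D$.

\subsection{The local monodromies}

For a chart $V$, the group $\pi_1(V-D)\simeq\mathbb Z^k$ is abelian. So the positive loops around
$D_1,\ldots,D_k$ define commuting flat automorphisms $T_1,\ldots,T_k$ of $E_{|V-D}$. The class of a loop is
determined by the winding numbers of $z_1,\ldots,z_k$. Hence $T_i$ restricts to the corresponding automorphism
of any smaller chart which meets $D_i$.

Fix a finite cover of $X$ by charts, so fine that any two members which meet lie in a common chart. Let $U_i$ be
the union of the members which meet $D_i$. The automorphisms $T_i$ glue to a flat automorphism $T_i$ over
$U_i-D$, and $T_i$ commutes with $T_j$ over $(U_i\cap U_j)-D$. We use these $U_i$ in Subsection
\ref{subsection;kahler}.

Choose a logarithm of each eigenvalue of $T_i$. The Jordan decomposition gives
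\[
 T_i=\exp(2\pi M_i),\qquad M_i=S_i+R_i+N_i .
\]
Here $S_i$ is semisimple with real eigenvalues, $R_i$ is semisimple with pure imaginary eigenvalues, $N_i$ is
nilpotent, and all three are polynomials in $T_i$. All these endomorphisms are flat, and any two of them commute
where both are defined. Since $d^cy_i$ vanishes outside $K_i$, we have a connection
\[
 \nabla_0:=\nabla-\sum_iM_i\,d^cy_i
\]
on the whole of $E$. It satisfies $\nabla_0N_i=0$ over $U_i-D$.

\begin{lem}\label{lem;background}
There is a metric $g$ on $E$ such that $\nabla_0g$ is bounded with respect to $g$, and such that, over $K_i-D$,
$S_i$ is self adjoint, $R_i$ is skew adjoint, and $N_i$ is bounded.
\end{lem}
\pf
Call a chart $V$ small if it lies in a member of the fixed cover and if, for each $i$, either $V\subset U_i$ or
$V\cap K_i=\emptyset$. The small charts form a basis of the topology of $X$. For a small chart $V$ and a
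multivalued flat frame $\boldsymbol v$ over $V-D$, the frame
\[
 \boldsymbol e:=\exp\Bigl(-\sum_{i\leq k}M_i\arg z_i\Bigr)\boldsymbol v
\]
is single valued. Any flat endomorphism over $V-D$ commutes with the monodromy, so it has a constant matrix in this
frame.

Let $\boldsymbol e'$ be such a frame for a small chart $V'\subset V$. Up to a constant matrix, $\boldsymbol e$ equals
$\exp(-\sum_{i\leq k}M_i\phi_i)\boldsymbol e'$, where $\phi_i=\arg(z_i/z_i')$ if $D_i$ meets $V'$, and
$\phi_i=\arg z_i$ otherwise. The $\phi_i$ are smooth on all of $V'$. So these frames extend $E$ to a
$C^\infty$-bundle $\overline E$ on $X$, and $S_i,R_i,N_i$ extend smoothly over $U_i$. The connection $\nabla_0$ is
smooth on $\overline E$, because
\[
 \nabla_0\boldsymbol e=-\sum_{i\leq k}M_i\boldsymbol e\;d^c(y_i+\log|z_i|)
 -\sum_{i>k}M_i\boldsymbol e\;d^cy_i .
\]

On a small chart $V$, those $S_i$ and $R_i$ with $V\subset U_i$ are commuting diagonalizable constant matrices.
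Declare a common eigenframe to be orthonormal. Glue these local metrics by a partition of unity on $X$. The result
is a smooth metric $g$ on $\overline E$ for which $S_i$ is self adjoint and $R_i$ is skew adjoint over $K_i$. The
bounds follow from the compactness of $X$ and $K_i$.
\qed

\subsection{The model metric}

Put $P_i:=(y_i-1)N_i$, extended by zero outside $K_i$. These are commuting nilpotent smooth endomorphisms of $E$ on
$X-D$. For $m\in\mathbb Z_{\geq0}^l$ write $P^m:=P_1^{m_1}\cdots P_l^{m_l}$. We define a metric by the finite sum
\begin{equation}\label{eq;model}
 h_0(v,w):=\sum_m g(P^mv,P^mw).
\end{equation}

\begin{prop}\label{prop;model}
With respect to $h_0$, the endomorphism $S_i$ is self adjoint over $K_i-D$, and the form
$\psi_{h_0}-\sum_iS_i\,d^cy_i$ is bounded.
\end{prop}
\pf
Over $K_i-D$, the endomorphisms $S_i,R_i,N_i$ commute with every $P^m$. So for $h_0$ they remain self adjoint, skew
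adjoint and bounded, respectively. Moreover $|P_iv|_{h_0}\leq|v|_{h_0}$, because the sum which defines
$|P_iv|^2_{h_0}$ is a part of the sum which defines $|v|^2_{h_0}$. Thus $y_iN_i=P_i+N_i$ is bounded. Since
$|dy_i|\leq Cy_i$, we get
\begin{equation}\label{eq;nilpotent}
 |N_i|_{h_0}\,|dy_i|\leq C .
\end{equation}
We have $\nabla_0P_i=N_i\,dy_i$. Writing $1_i$ for the $i$-th unit vector, we obtain
\[
 (\nabla_0h_0)(v,v)=\sum_m(\nabla_0g)(P^mv,P^mv)
 +2\sum_{i}\sum_{m_i\geq1}m_i\re g\bigl(P^{m-1_i}N_iv,\,P^mv\bigr)\,dy_i .
\]
The first sum is at most $C|v|_{h_0}^2$ in norm, by Lemma \ref{lem;background}. So is the second, by the
Cauchy--Schwarz inequality and (\ref{eq;nilpotent}). Finally, (\ref{eq;psi}) gives
\[
 h_0(\psi_{h_0}v,v)=-\tfrac12(\nabla_0h_0)(v,v)+\sum_i\re h_0(M_iv,v)\,d^cy_i .
\]
In the last sum, $R_i$ contributes nothing, and the contribution of $N_i$ is bounded by (\ref{eq;nilpotent}). As
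$\psi_{h_0}-\sum S_i\,d^cy_i$ is self adjoint, the claim follows.
\qed

\subsection{An inequality for the energy}

For another metric $h$, the endomorphism $S_i$ need not be self adjoint. We replace it by the self adjoint
endomorphism with the same eigenvalues and the same flag. Let $\lambda_1<\cdots<\lambda_p$ be the distinct
eigenvalues of $S_i$. Let $F_a$ be the sum of the first $a$ eigenspaces, which is a flat subbundle over $U_i-D$.
Let $\Pi_a^h$ be the $h$-orthogonal projection onto $F_a$. With $\Pi_0^h:=0$ and $\lambda_{p+1}:=0$, we put
\[
 S_i^h:=\sum_{a=1}^p\lambda_a\bigl(\Pi_a^h-\Pi_{a-1}^h\bigr)
 =\sum_{a=1}^p(\lambda_a-\lambda_{a+1})\,\Pi_a^h,
 \qquad A_h:=\sum_iS_i^h\,d^cy_i .
\]
Then $S_i^h$ is self adjoint for $h$, and $|S_i^h|^2=\tr(S_i^2)$ is a constant which does not depend on $h$. By
Proposition \ref{prop;model}, we have $S_i^{h_0}=S_i$ over $K_i-D$, and $\psi_{h_0}-A_{h_0}$ is $L^2$.

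\begin{prop}\label{prop;square}
There is a constant $C_0$ with the following property. For every compact domain $\Omega\subset X-D$ with smooth
boundary, and every metric $h$ over $\Omega$ which equals $h_0$ on $\del\Omega$,
\[
 \int_\Omega|\psi_h-A_h|^2\leq\int_\Omega|\psi_h|^2-\int_\Omega|\psi_{h_0}|^2+C_0 .
\]
\end{prop}
\pf
We expand the square:
\begin{equation}\label{eq;expand}
 |\psi_h-A_h|^2=|\psi_h|^2-2\sum_i\bigl\langle\tr(S_i^h\psi_h),\,d^cy_i\bigr\rangle
 +\sum_{i,j}\tr(S_i^hS_j^h)\,\langle d^cy_i,d^cy_j\rangle .
\end{equation}
We claim that the integral of the middle term is the same for $h$ as for $h_0$. By Lemma \ref{lem;sub}, over
$\Omega\cap U_i$ we have
\[
 \tr(S_i^h\psi_h)-\tr(S_i^{h_0}\psi_{h_0})=db_i,\qquad
 b_i:=-\frac12\sum_a(\lambda_a-\lambda_{a+1})\log\frac{\det(h_{|F_a})}{\det(h_{0|F_a})} .
\]
The function $b_i$ is single valued, and it vanishes on $\del\Omega\cap U_i$. The form $b_i\,dy_i$ extends by zero
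to $\Omega$. By (\ref{eq;star}) and Stokes' theorem,
\[
 \int_\Omega\langle db_i,d^cy_i\rangle=-\int_\Omega d\bigl(b_i\,dy_i\wedge\omega_{n-1}\bigr)=0 .
\]
This proves the claim.

In the last sum of (\ref{eq;expand}), the terms with $i=j$ do not depend on $h$. The terms with $i\neq j$ are at
most $C|\langle d^cy_i,d^cy_j\rangle|$ in absolute value, with $C$ independent of $h$. Subtract from
(\ref{eq;expand}) the same identity for $h_0$, and integrate over $\Omega$. We get the inequality with
\[
 C_0:=\int_{X-D}|\psi_{h_0}-A_{h_0}|^2
 +2C\sum_{i\neq j}\int_{X-D}\bigl|\langle d^cy_i,d^cy_j\rangle\bigr| ,
\]
which is finite by Lemma \ref{lem;scalar}\,(a).
\qed

\section{The existence of a tame pure imaginary pluri-harmonic metric}
\label{section;existence}

\subsection{An admissible harmonic metric on a simple flat bundle}

\begin{prop}\label{prop;exist}
If $(E,\nabla)$ is simple, it has an admissible harmonic metric.
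\end{prop}
\pf
By (C), we may assume $D\neq\emptyset$. Exhaust $X-D$ by compact domains $\Omega_\nu$ with smooth boundary, for
instance by regular sublevel sets of $Y$. Let $h_\nu$ be the harmonic metric over $\Omega_\nu$ which (A) attaches to
$h_0$. Proposition \ref{prop;square} gives
\begin{equation}\label{eq;uniform}
 \int_{\Omega_\nu}|\psi_{h_\nu}-A_{h_\nu}|^2\leq C_0 .
\end{equation}
We have $|A_h|\leq C\sum|dy_i|$ for every $h$. So the energies of the $h_\nu$ are bounded on each compact set. By
(B), so are the functions $|\psi_{h_\nu}|$. For a flat section $v$, (\ref{eq;psi}) gives
$|d\log h_\nu(v,v)|\leq2|\psi_{h_\nu}|$. Hence we have the following.
\begin{quote}
$(*)$ Parallel transport along paths of bounded length in a fixed compact set changes $h_\nu$-norms by factors which
are bounded independently of $\nu$.
\end{quote}

Fix a point $x\in X-D$. Multiply $h_\nu$ by a positive constant so that its trace with respect to $h_0$ at $x$ is
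$1$. This affects neither (\ref{eq;uniform}) nor $(*)$. Along a subsequence, $h_{\nu|x}$ converges to a non-zero
positive semidefinite form on $E_{|x}$. By $(*)$, the null space of this form is invariant under the monodromy. Since
$(E,\nabla)$ is simple, the null space is zero. Using $(*)$ again, we see that the $h_\nu$ are uniformly comparable to
$h_0$ on each compact set.

By (B), a further subsequence converges in $C^\infty_{\rm loc}$ to a harmonic metric $h$ on $X-D$. Then
$\psi_{h_\nu}-A_{h_\nu}$ converges pointwise to $\psi_h-A_h$, which is $L^2$ by (\ref{eq;uniform}) and Fatou's lemma.
So $h$ is admissible, with $B_i=S_i^h$ over $K_i-D$ and $B_i=0$ elsewhere.
\qed

\subsection{The end of the proof of Theorem \ref{thm;main}}\label{subsection;end}

Suppose first that the components of $D$ are smooth. By Proposition \ref{prop;char}, the metrics in the theorem are
the admissible harmonic ones. If such a metric exists, then $(E,\nabla)$ is semisimple by Proposition
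\ref{prop;split}. The uniqueness is Corollary \ref{cor;unique}. If $(E,\nabla)$ is semisimple, then each simple summand
has a tame pure imaginary pluri-harmonic metric by Propositions \ref{prop;exist} and \ref{prop;char}, and we take their
direct sum.

In general, there is a composition $\varphi:X'\to X$ of blow-ups along smooth centres over the singular locus of $D$,
such that $D':=\varphi^{-1}(D)$ is a normal crossing divisor with smooth components. The manifold $X'$ is compact
K\"ahler, and $X'-D'=X-D$. A metric which is tame and pure imaginary for $(X,D)$ is so for $(X',D')$, by Lemma
\ref{lem;pullback}. The converse holds by the remark after that lemma, since $\varphi$ is an isomorphism near the smooth
points of $D$. So the theorem for $(X,D)$ follows from the theorem for $(X',D')$.
\qed

\section{An application}\label{section;application}

As in \cite{M1}, the theorem answers Kashiwara's question on pull backs.

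\begin{cor}[Mochizuki]
Let $\varphi:Z'\to Z$ be a morphism of smooth connected quasi projective complex varieties. Then $\varphi^{-1}$ takes
semisimple local systems to semisimple local systems.
\end{cor}
\pf
By resolution of singularities, $\varphi$ extends to a morphism of smooth projective compactifications with normal
crossing boundaries. Apply Theorem \ref{thm;main} on $Z$, then Lemma \ref{lem;pullback}, and then Theorem
\ref{thm;main} on $Z'$.
\qed

\end{document}
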